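\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}

\title[Mean Excess Plots]{Mean Excess Plots by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Resnick showed that the upper part of the mean excess plot, suitably scaled, converges to a line when the shape parameter $\xi$ is less than $1$, and to a random curve otherwise. We give a short proof. The exceedance counts of the sample are read off a single Poisson path, after which each limit follows by dominated convergence. We also correct a constant in the case $\xi=0$ and the centering in the case $\xi=1$.
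\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ have distribution function $F$, with $EX_+<\infty$. The average amount by which $X$ overshoots a level $u$ is the \emph{mean excess (ME) function}
\[
M(u)=E[X-u\mid X>u].
\]
Its place in peaks over threshold modeling is due to the generalized Pareto law, whose tail is $(1+\xi x/\beta)^{-1/\xi}$. For $\xi<1$ this law has a linear ME function with slope $\xi/(1-\xi)$.

\citet{DS} turned this linearity into a diagnostic. Take an iid sample $X_1,\dots,X_n$ from $F$, with order statistics $X_{(1)}\ge\dots\ge X_{(n)}$, and let $N_n(y)=\#\{j\le n:X_j>y\}$. The empirical ME function is
\begin{equation}\label{eq:ME}
\hat M(u)=\frac{1}{N_n(u)}\sum_{j=1}^n(X_j-u)_+=\frac1{N_n(u)}\int_u^\infty N_n(y)\,dy ,
\end{equation}
and the \emph{ME plot} consists of the points $(X_{(i)},\hat M(X_{(i)}))$. One looks for a straight stretch at high thresholds.

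\citet{Y} proved that $\hat M$ is uniformly consistent on bounded ranges of $u$. High thresholds were treated by \citet{GR}. Their main theorem states that if $1-F$ is regularly varying with index $-1/\xi$ and $0<\xi<1$, then the rescaled plot of the top order statistics converges in probability, as a random closed set, to a half-line of slope $\xi/(1-\xi)$. They also obtained linear limits for $\xi\le0$ and random limits for $\xi\ge1$. Converses appear in \citet{GR2}, and fluctuations and confidence bands in \citet{DG13,DG16}.

Here we prove the main theorem and its companions by one elementary argument. The classical representation of uniform order statistics gives
\[
N_n(y)=N\big(T_{n+1}(1-F(y))\big),
\]
where $N$ is a Poisson process with arrival times $T_j$. On almost every path, $N(s)\sim s$ as $s\to\infty$, and $N(s)\le Cs$ for all $s$. The first fact identifies the limit of the rescaled integrand in \eqref{eq:ME}, and the second dominates it. When $\xi\ge1$, the same integral on a larger scale produces the stable variable in the limit. No convergence of random measures or random functions is needed, nor any limit theorem for sums of extremes. Ties in the sample are allowed.

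The use of this representation to obtain limit laws path by path is taken from \citet{LWZ}. Writing a stable limit as an integral of a Poisson process is familiar from \citet{CCHM}. Our contribution is the short route from these classical devices to the convergence of the whole plot.

For $0<\xi<1$, $\xi>1$ and $\xi<0$ we prove the statements of \citet{GR} unchanged. For $\xi=0$ and $\xi=1$ we keep the hypotheses, but the printed normalizations need correction; see Remarks \ref{rem:one} and \ref{rem:zero}. All references to that paper are to its arXiv version.

Section \ref{sec:back} fixes notation and proves two short lemmas. Section \ref{sec:main} derives the limits of the plot according to the sign of $\xi$. Section \ref{sec:compare} compares the argument with earlier ones.

\section{Background}\label{sec:back}

\subsection{Convergence of closed sets}
Let $\mathcal F$ be the space of closed subsets of $\mathbb R^2$ with the Fell topology. This space is metrizable, and $A_n\to A$ in $\mathcal F$ exactly when both of the following hold \citep[Theorem 1-2-2]{M}:
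\begin{enumerate}
\item[(F1)] each point of $A$ is the limit of a sequence $z_n\in A_n$;
\item[(F2)] if points $z_n\in A_n$ converge along a subsequence, their limit is in $A$.
\end{enumerate}
It follows at once that
\begin{equation}\label{eq:affine}
A_n\to A,\quad c_n\to c>0,\quad z_n\to0\qquad\text{imply}\qquad c_n(A_n-z_n)\to cA .
\end{equation}

\subsection{Miscellany}
The integers $k=k_n$ satisfy $k\to\infty$ and $k/n\to0$. We put $\bar F=1-F$ and $b(t)=\inf\{y:\bar F(y)\le1/t\}$, so that
\begin{equation}\label{eq:inverse}
b(t)>y\iff t\bar F(y)>1 .
\end{equation}
In particular $t\bar F(b(t))\le1$. The right end point of $F$ is $x_F$, and $U\in RV_\rho$ means that $U(tx)/U(t)\to x^\rho$ as $t\to\infty$ for all $x>0$. A quotient with zero denominator is read as $0$.

We assume that $F$ is in the maximal domain of attraction with shape parameter $\xi$. For $\xi>0$ this means $\bar F\in RV_{-1/\xi}$. For $\xi<0$ it means $x_F<\infty$ and $\bar F(x_F-1/\cdot)\in RV_{1/\xi}$. For $\xi=0$ it means that, for some $z<x_F$,
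\begin{equation}\label{eq:gumbel}
\bar F(y)=c(y)\exp\Big\{-\int_z^y\frac{dw}{a(w)}\Big\},\qquad z<y<x_F,
\end{equation}
where $a$ is positive and absolutely continuous, and $a'(y)\to0$ and $c(y)\to c\in(0,\infty)$ as $y\uparrow x_F$. With the usual norming constants
\[
\begin{array}{c|cccc}
 & d_n & a_n & H(x) & I\\ \hline
\xi>0 & 0 & b(n/k) & x^{-1/\xi} & [1,\infty)\\
\xi<0 & b(n/k) & x_F-b(n/k) & (1-x)_+^{-1/\xi} & [0,1]\\
\xi=0 & b(n/k) & a(b(n/k)) & e^{-x} & [0,\infty)
\end{array}
\]
the domain of attraction condition reads
\begin{equation}\label{eq:doa}
h_n(x):=\frac nk\,\bar F(d_n+a_nx)\to H(x),
\end{equation}
for $x>0$ in the first row and for all real $x$ in the others. See \citet[Chapter 1]{R87} and \citet[Sections 1.1--1.2]{HF}. The interval $I$ is the closure of $\{0<H\le1\}$.

If $\xi>0$ and $0<p<1/\xi<q$, then $2^{-q}\le\bar F(2y)/\bar F(y)\le2^{-p}$ for all $y$ beyond some $y_0$. Iteration and monotonicity give Potter's bounds in the form
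\begin{equation}\label{eq:potter}
(2v)^{-q}\le\frac{\bar F(vy)}{\bar F(y)}\le(2/v)^{p},\qquad v\ge1,\ y\ge y_0 .
\end{equation}

\subsection{Counting exceedances}\label{subsec:count}
Let $0<T_1<T_2<\cdots$ be the arrival times of a unit rate Poisson process, and let $N(s)=\#\{j:T_j<s\}$. The vector $(T_j/T_{n+1})_{j\le n}$ is distributed as an ordered uniform sample of size $n$. So the law of each plot is unchanged if we take
\[
X_{(j)}=b(T_{n+1}/T_j),\qquad 1\le j\le n .
\]
We prove almost sure convergence for this version. That gives convergence in distribution for the original sample, and hence convergence in probability when the limit is not random. By \eqref{eq:inverse},
\begin{equation}\label{eq:count}
N_n(y)=N\big(T_{n+1}\bar F(y)\big).
\end{equation}

By the strong law of large numbers, $N(s)/s\to1$ and $T_{n+1}/n\to1$ almost surely. \emph{Fix such a path.} From now on $C$ denotes a finite constant, which may depend on the path and change from line to line. Since $N$ vanishes near $0$, we have $N(s)\le Cs$ for all $s\ge0$, and therefore
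\begin{equation}\label{eq:linear}
N_n(y)\le Cn\bar F(y)\qquad\text{for all $n$ and $y$.}
\end{equation}
Define the rescaled thresholds and counts
\[
x_{n,i}=\frac{X_{(i)}-d_n}{a_n},\qquad H_n(x)=\frac1kN_n(d_n+a_nx).
\]
We say that a sequence of indices $2\le i_n\le k$ \emph{aims at} $x\in I$ if $x_{n,i_n}\to x$. The first lemma shows that only such sequences need to be examined.

\begin{lemma}\label{lem:plot}\leavevmode
\begin{enumerate}[(a)]
\item $H_n(x_n)\to H(x)$ whenever $x_n\to x\in I$.
\item $x_{n,\lceil ks\rceil}\to H^{-1}(s)$ for $0<s\le1$. If $\xi<0$, then also $x_{n,1},x_{n,2}\to1$.
\item Let $y_{n,i}$ be real numbers and let $f$ be continuous on $I$. If $y_{n,i_n}\to f(x)$ whenever $(i_n)$ aims at $x\in I$, then in $\mathcal F$,
\[
\{(x_{n,i},y_{n,i}):2\le i\le k\}\to\{(x,f(x)):x\in I\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:count}, \eqref{eq:doa} and the choice of path,
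\[
H_n(x)=\frac1kN\big(kh_n(x)T_{n+1}/n\big)\to H(x)
\]
for every $x$ in the domain of $H$. As $H_n$ is monotone and $H$ is continuous, the convergence is locally uniform.

(b) Note that $x_{n,i}>x$ if and only if $kH_n(x)\ge i$. If $x<H^{-1}(s)<x'$, then $H(x)>s>H(x')$, so eventually $x<x_{n,\lceil ks\rceil}\le x'$. When $\xi<0$, we have $x_{n,\lceil ks\rceil}\le x_{n,2}\le x_{n,1}\le1$ for large $n$, and we let $s\downarrow0$.

(c) By (b), each $x\in I$ has a sequence aiming at it, which gives (F1). Suppose points of the sets converge to $(x,y)$ along a subsequence. Then $x\in I$, because $x_{n,i}\ge x_{n,k}\to\min I$, and $x_{n,i}\le1$ if $\xi<0$. For the remaining $n$, take the indices from any sequence aiming at $x$. The completed sequence aims at $x$, so $y=f(x)$. This is (F2).
\end{proof}

\begin{lemma}\label{lem:mean}
Suppose $h_n\le g$ on $[1,\infty)$ for all large $n$, with $g$ integrable. If $(i_n)$ aims at $x$ and $H(x)>0$, then
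\[
\frac{\hat M(X_{(i_n)})}{a_n}\to\frac1{H(x)}\int_x^\infty H(v)\,dv .
\]
\end{lemma}

\begin{proof}
Put $x_n=x_{n,i_n}$. By \eqref{eq:ME}, the left side is $H_n(x_n)^{-1}\int_{x_n}^\infty H_n(v)\,dv$. The integrand is at most $1$ for $v\ge x_n$, and by \eqref{eq:linear} it is at most $Cg(v)$ for $v\ge1$. Apply Lemma \ref{lem:plot}(a) and dominated convergence.
\end{proof}

\section{Mean Excess Plots}\label{sec:main}

\subsection{Positive Slope}

\subsubsection{Finite mean; $0<\xi<1$}
We begin with the main theorem, which is Theorem 3.2 of \citet{GR}.

\begin{theorem}\label{thm:pos}
Let $X_1,X_2,\dots$ be iid with $\bar F\in RV_{-1/\xi}$, where $0<\xi<1$. Then in $\mathcal F$,
\[
\frac1{X_{(k)}}\Big\{\big(X_{(i)},\hat M(X_{(i)})\big):2\le i\le k\Big\}\toP\Big\{\Big(t,\frac{\xi}{1-\xi}t\Big):t\ge1\Big\}.
\]
\end{theorem}

\begin{proof}
Choose $1<p<1/\xi$. Since $h_n(1)\le1$, \eqref{eq:potter} gives $h_n(v)\le(2/v)^p$ for $v\ge1$ and large $n$. So Lemma \ref{lem:mean} applies, with limit
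\[
x^{1/\xi}\int_x^\infty v^{-1/\xi}\,dv=\frac{\xi}{1-\xi}x .
\]
By Lemma \ref{lem:plot}(c), the plot divided by $a_n$ converges to the stated half-line. Finally $X_{(k)}/a_n=x_{n,k}\to1$, so \eqref{eq:affine} allows us to divide by $X_{(k)}$ instead.
\end{proof}

\subsubsection{Random limits; $\xi\ge1$}
The next result corresponds to Theorem 3.4 of \citet{GR}. Put
\[
r_n=\frac{kb(n/k)}{b(n)},\qquad C_{n,k}=nE\big[X\mathbf 1_{\{b(n/k)<X\le b(n)\}}\big],\qquad m_i=N_n(X_{(i)}).
\]
In the absence of ties, $m_i=i-1$.

\begin{theorem}\label{thm:heavy}
Let $X_1,X_2,\dots$ be iid with $\bar F\in RV_{-1/\xi}$.
\begin{enumerate}[(i)]
\item If $\xi>1$, then in $\mathcal F$,
\[
\Big\{\Big(\frac{X_{(i)}}{b(n/k)},\frac{\hat M(X_{(i)})}{b(n)/k}\Big):2\le i\le k\Big\}\Longrightarrow\big\{(t^\xi,tS_{1/\xi}):t\ge1\big\},
\]
where $S_{1/\xi}$ is the positive stable variable with
\begin{equation}\label{eq:cf}
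\log Ee^{\ii\theta S_{1/\xi}}=-\Gamma\Big(1-\frac1\xi\Big)|\theta|^{1/\xi}\Big[\cos\frac{\pi}{2\xi}-\ii\sgn(\theta)\sin\frac{\pi}{2\xi}\Big].
\end{equation}
\item If $\xi=1$ and $r_n\to1$, then in $\mathcal F$,
\begin{multline*}
\Big\{\Big(\frac{X_{(i)}}{b(n/k)},\frac{\hat M(X_{(i)})}{b(n/k)}-\frac{C_{n,k}}{m_i\,b(n/k)}\Big):2\le i\le k\Big\}\\
\Longrightarrow\big\{t(1,S_1-1-\log t):t\ge1\big\},
\end{multline*}
where $S_1$ is the stable variable with
\begin{equation}\label{eq:cf1}
\log Ee^{\ii\theta S_1}=\ii\theta\int_0^\infty\Big(\frac{\sin z}{z^2}-\frac1{z(1+z)}\Big)dz-\frac\pi2|\theta|-\ii\theta\log|\theta| .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(i_n)$ aim at $x\ge1$, and write $x_n=x_{n,i_n}$ and $u_n=X_{(i_n)}$. Then $u_n\to\infty$, and by Lemma \ref{lem:plot}(a),
\begin{equation}\label{eq:denom}
k/N_n(u_n)\to t:=x^{1/\xi}.
\end{equation}
By Lemma \ref{lem:plot}(c), it remains to evaluate the integral in \eqref{eq:ME} at $u=u_n$. We do so on the scale $b(n)$. Put
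\[
\lambda_n(y)=n\bar F(b(n)y),\qquad\epsilon_n=u_n/b(n).
\]
As in \eqref{eq:doa}, $\lambda_n(y)\to y^{-1/\xi}$ for $y>0$. Since $\lambda_n(\epsilon_n)=kh_n(x_n)\to\infty$, it follows that $\epsilon_n\to0$. By \eqref{eq:count},
\begin{equation}\label{eq:pointwise}
N_n(b(n)y)\to N(y^{-1/\xi})\qquad\text{for all $y>0$ outside }\{T_j^{-\xi}:j\ge1\}.
\end{equation}

The range $y\ge1$ is harmless. There the left side of \eqref{eq:pointwise} is at most $C$ by \eqref{eq:linear}, and for any fixed $Y>T_1^{-\xi}$ it eventually vanishes on $[Y,\infty)$. For the remaining range, fix $q>1/\xi$. The lower bound in \eqref{eq:potter}, applied at $b(n)y\ge u_n$ with $v=1/y$, gives for large $n$
\begin{equation}\label{eq:small}
\lambda_n(y)\le(2/y)^q\lambda_n(1)\le(2/y)^q,\qquad\epsilon_n\le y\le1 .
\end{equation}

(i) Take $1/\xi<q<1$. By \eqref{eq:linear}, \eqref{eq:small} and dominated convergence,
\[
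\frac1{b(n)}\int_{u_n}^\infty N_n(y)\,dy=\int_{\epsilon_n}^\infty N_n(b(n)y)\,dy\to\int_0^\infty N(y^{-1/\xi})\,dy=\sum_{j\ge1}T_j^{-\xi}.
\]
Call this sum $S_{1/\xi}$. Multiplying by \eqref{eq:denom}, we see that the ordinate tends to $tS_{1/\xi}$, as required. Campbell's formula for Poisson sums gives
\[
\log Ee^{\ii\theta S_{1/\xi}}=\int_0^\infty\big(e^{\ii\theta s^{-\xi}}-1\big)\,ds=-\Gamma(1-1/\xi)(-\ii\theta)^{1/\xi},
\]
which is \eqref{eq:cf}.

(ii) Now the limiting integral diverges at $0$, so we center it. By the law of the iterated logarithm, we may assume that our path also satisfies $|N(s)-s|\le Cs^{2/3}$ for $s\ge0$ and $|T_{n+1}-n|\le Cn^{2/3}$ for $n\ge1$. Since $\bar F\le\bar F^{2/3}$, \eqref{eq:count} then yields
\[
|N_n(y)-n\bar F(y)|\le C\big(n\bar F(y)\big)^{2/3}.
\]
With $q=5/4$ in \eqref{eq:small}, this gives $|N_n(b(n)y)-\lambda_n(y)|\le Cy^{-5/6}$ on $[\epsilon_n,1]$. By dominated convergence,
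\begin{equation}\label{eq:centered}
\frac1{b(n)}\int_{u_n}^\infty N_n(y)\,dy-\int_{\epsilon_n}^1\lambda_n(y)\,dy\to\int_0^\infty\Big(N(1/y)-\frac{\mathbf 1_{\{y\le1\}}}{y}\Big)dy .
\end{equation}
For $s>1$, the part of the last integral over $(1/s,\infty)$ equals $\sum_{T_j<s}T_j^{-1}-N(s)/s-\log s$. So the whole integral is $S_1-1$, where
\[
S_1:=\lim_{s\to\infty}\Big(\sum_{T_j<s}T_j^{-1}-\log s\Big).
\]
Next, integration by parts gives
\[
C_{n,k}=n\int_{b(n/k)}^{b(n)}\bar F(y)\,dy+kb(n/k)h_n(1)-b(n)\lambda_n(1),
\]
and hence
\begin{equation}\label{eq:parts}
\frac{C_{n,k}}{b(n)}-\int_{\epsilon_n}^1\lambda_n(y)\,dy=r_n\int_1^{x_n}h_n(v)\,dv+r_nh_n(1)-\lambda_n(1)\to\log t .
\end{equation}
By \eqref{eq:denom}, \eqref{eq:centered} and \eqref{eq:parts}, the ordinate satisfies
\[
\frac{k}{r_nN_n(u_n)}\cdot\frac1{b(n)}\Big(\int_{u_n}^\infty N_n(y)\,dy-C_{n,k}\Big)\to t(S_1-1-\log t).
\]

It remains to identify the law of $S_1$. Campbell's formula gives
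\[
\log Ee^{\ii\theta S_1}=\int_0^\infty\big(e^{\ii\theta y}-1-\ii\theta y\mathbf 1_{\{y\le1\}}\big)\frac{dy}{y^2}.
\]
The real part is $-\pi|\theta|/2$. After the substitution $z=|\theta|y$, the imaginary part is $\theta\int_0^\infty(\sin z-z\mathbf 1_{\{z\le1\}})z^{-2}dz-\theta\log|\theta|$. This agrees with \eqref{eq:cf1}, because $\int_0^1\frac{dz}{1+z}=\int_1^\infty\frac{dz}{z(1+z)}$.
\end{proof}

\begin{remark}\label{rem:one}
\citet{GR} state (ii) with the same hypotheses and limit, but subtract $kC_{n,k}/(ib(n))$ from the ordinate. The two centerings are not interchangeable. Let $F$ be continuous, and put $L_n=C_{n,k}/b(n)$ and $\Delta_n=(1-r_n)L_n$. By \eqref{eq:parts} and \eqref{eq:small}, with $\epsilon_n=r_nx_n/k$, we have $L_n=O(k^{1/4})$. So along indices aiming at $t$, their ordinate exceeds ours by
\[
\frac{k}{i_nr_n}\Big(\Delta_n+\frac{L_n}{i_n-1}\Big)=(t+o(1))(\Delta_n+o(1)).
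\]
Along a subsequence on which $\Delta_n\to\Delta\in[-\infty,\infty]$, their plot therefore converges to the curve with $S_1+\Delta$ in place of $S_1$ if $\Delta$ is finite, and to the empty set otherwise. Thus, for continuous $F$, their version holds exactly when $\Delta_n\to0$.

This can fail. Take $b(s)=s\log s$ for $s\ge1$, and $k=\lceil\exp((\log n)^{2/3})\rceil$. Then $\bar F\in RV_{-1}$ and $r_n=1-\log k/\log n\to1$, while
\[
L_n=\frac{\log^2n-\log^2(n/k)}{2\log n}\sim\log k,\qquad\Delta_n\sim(\log n)^{1/3}\to\infty .
\]
\end{remark}

\subsection{Negative Slope}
The following is Theorem 3.7 of \citet{GR}.

\begin{theorem}\label{thm:neg}
Let $X_1,X_2,\dots$ be iid with $x_F<\infty$ and $\bar F(x_F-1/\cdot)\in RV_{1/\xi}$, where $\xi<0$. Then in $\mathcal F$,
\begin{multline*}
\frac1{X_{(1)}-X_{(k)}}\Big\{\big(X_{(i)}-X_{(k)},\hat M(X_{(i)})\big):2\le i\le k\Big\}\\
\toP\Big\{\Big(t,\frac{\xi}{1-\xi}(t-1)\Big):0\le t\le1\Big\}.
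\end{multline*}
\end{theorem}

\begin{proof}
Here $h_n=0$ on $[1,\infty)$. If $(i_n)$ aims at $x<1$, Lemma \ref{lem:mean} gives $\hat M(X_{(i_n)})/a_n\to\xi(x-1)/(1-\xi)$. The same holds for $x=1$, since $0\le\hat M(X_{(i)})/a_n\le1-x_{n,i}$. Apply Lemma \ref{lem:plot}(c) and then \eqref{eq:affine}, using $x_{n,k}\to0$ and $x_{n,1}-x_{n,k}\to1$.
\end{proof}

\subsection{Zero Slope}
The last case corresponds to Theorem 3.10 of \citet{GR}.

\begin{theorem}\label{thm:zero}
Let $X_1,X_2,\dots$ be iid with $F$ in the maximal domain of attraction of the Gumbel law, and let $0<s<1$. Then in $\mathcal F$,
\begin{multline*}
\frac1{X_{(\lceil ks\rceil)}-X_{(k)}}\Big\{\big(X_{(i)}-X_{(k)},\hat M(X_{(i)})\big):2\le i\le k\Big\}\\
\toP\Big\{\Big(t,\frac1{\log(1/s)}\Big):t\ge0\Big\}.
\end{multline*}
\end{theorem}

\begin{remark}\label{rem:zero}
The original statement takes $s=1/2$ and gives the height of the line as $1$. It should be $1/\log2$, as the last step of the original proof also shows. Height $1$ is obtained with $s=1/e$, the choice made by \citet{DG16}.
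\end{remark}

\begin{proof}
We use \eqref{eq:gumbel}. For large $n$ we have $a'(y)\le1/2$ and $c(y)\le2c(d_n)$ on $[d_n,x_F)$. Thus $a(d_n+a_nw)\le a_n(1+w/2)$ for $w\ge0$, as long as $d_n+a_nw<x_F$. Since $h_n(0)\le1$,
\[
h_n(v)\le2\exp\Big\{-\int_0^v\frac{dw}{1+w/2}\Big\}=\frac{2}{(1+v/2)^2},\qquad v\ge0,
\]
the bound being trivial when $d_n+a_nv\ge x_F$. So Lemma \ref{lem:mean} applies, with limit $e^x\int_x^\infty e^{-v}dv=1$. Apply Lemma \ref{lem:plot}(c) and then \eqref{eq:affine}, using $x_{n,k}\to0$ and $x_{n,\lceil ks\rceil}-x_{n,k}\to\log(1/s)$.
\end{proof}

\section{Comparison with Other Proofs}\label{sec:compare}

The only earlier proofs of these theorems that we know are those of \citet{GR}. The later papers \citet{GR2} and \citet{DG13,DG16} quote the results from there.

\begin{enumerate}[(1)]
\item For $\xi<1$, the original proof also writes $\hat M$ as an integral of exceedance counts. It then imports three facts from the theory of the Hill estimator: weak convergence of the randomly scaled tail empirical measure, convergence of the tail quantile process in a Skorokhod space, and a truncation estimate. These are combined through continuity of composition and a subsequence argument. The proof above uses none of them. Its probabilistic input is \eqref{eq:count} and the strong law.

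\item For $\xi\ge1$, the original proof starts from the stable limit theorem of \citet{CM} for sums of extremes. It continues with finite dimensional convergence, tightness, Skorokhod's representation and a criterion for weak convergence of random sets. In Theorem \ref{thm:heavy} the stable variable is constructed directly as an integral along the fixed path, and the set convergence is again Lemma \ref{lem:plot}.

\item The individual devices have precedents beyond those named in the introduction. An order statistics representation is combined with Potter's bounds in the consistency proof for the Hill estimator in \citet[Section 3.2]{HF}. Inequality \eqref{eq:linear} is a pathwise form of the classical linear bounds on the empirical distribution function \citep[Chapter 10]{SW}. Lemma \ref{lem:plot}(c) does the job of the passage from functions to sets in \citet{DR} and \citet[Lemma 2.4]{DG13}.
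\end{enumerate}

\section{Conclusion}

Once the exceedance counts are placed on one Poisson path, the shape of the limit is decided by the part of the path that carries the integral in \eqref{eq:ME}.
\begin{itemize}
\item For $\xi<1$ it is carried by times of order $k$. There $N(s)\sim s$, and the limit is a deterministic line.
\item For $\xi>1$ it is carried by the first arrivals, which survive in the limit as $\sum_jT_j^{-\xi}$.
\item For $\xi=1$ all scales in between contribute to the centering. The centering diverges, so it cannot be replaced by an asymptotically equivalent one without further conditions.
\end{itemize}
The almost sure convergence proved here concerns the version of the order statistics built in Subsection \ref{subsec:count}. For a single iid sequence, the conclusions are convergence in probability and in distribution, as stated.

\end{document}
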